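\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\abar}{\bar a}
\newcommand{\bbar}{\bar b}
\newcommand{\cbar}{\bar c}
\newcommand{\dbar}{\bar d}
\newcommand{\ebar}{\bar e}
\newcommand{\ubar}{\bar u}
\newcommand{\vbar}{\bar v}
\newcommand{\xbar}{\bar x}
\newcommand{\ybar}{\bar y}
\newcommand{\zbar}{\bar z}
\newcommand{\M}{\mathbb M}
\newcommand{\rr}{\mathbf r}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Supp}{Supp}

\title{Sunflowers and mutually algebraic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laskowski and Terry proved that a structure is mutually algebraic exactly when
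each of its atomic formulas has uniformly bounded arrays. We give a short,
self-contained proof of this theorem and of all the type-counting equivalents
that accompany it. The tools are compactness and the pigeonhole principle.
\end{abstract}

\section{Introduction}

Mutually algebraic formulas originate in \cite{DLR}. The corresponding
structures, which generalize graphs of bounded degree, were studied by Laskowski
in \cite{L1,L2}. In \cite[Theorems~6.1 and~7.3]{LT}, Laskowski and Terry
characterized them by counting the quantifier-free types that have many pairwise
disjoint realizations. This characterization has been applied to speeds of
hereditary properties \cite{LT2} and to counting bi-embeddable structures
\cite{BLsib}. In one direction, its proof develops defining schemes and free
products for such types, shows that the product is symmetric, and factors each
type along a maximal mutually algebraic decomposition. In the other, it uses
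the theorem of \cite{L2} on the finite cover property in unary expansions,
together with the quantifier elimination of \cite{L1}. Braunfeld and Laskowski
\cite{BL} later proved a related characterization, with an infinite cardinal as
the bound, using the results on monadic expansions in \cite{BLworst}.

Our aim is to prove the theorems of \cite{LT} without this machinery. The new
step is Proposition~\ref{key}: over a suitable model, two types that contain no
mutually algebraic formula are equal as soon as they agree on all proper
subtuples. Its proof takes a sunflower of realizations of one type and moves
some of the coordinates, producing a sunflower for the other. This one statement
gives both of the hard implications in Theorem~\ref{main}. The converse
direction is a direct count, Lemma~\ref{count}, which also makes the passage to
arbitrary languages immediate.

We keep the setting of \cite{LT}, and we follow that paper in
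Lemma~\ref{avoid}, in the use of the $\Delta$-system argument, and in the routine
implications of Theorem~\ref{main}. Lemma~\ref{unique}, which takes the place of
\cite[Lemma~4.3]{LT}, is a form of the standard fact that coheirs do not split.
For graphs, Lemma~\ref{count} is close to the observation on near-twins in
\cite[Section~3.2]{GHLOR}. The only other result we need is the elementary
Theorem~\ref{closure}, due to Laskowski, and it is proved in the Appendix.

\section{Preliminaries}

A set $X\subseteq A^r$, with $r\ge1$, is \emph{mutually algebraic} if there is
an integer $k$ such that prescribing the value of any one coordinate leaves at
most $k$ members of $X$. A formula $\theta(\xbar)$, possibly with parameters, is
mutually algebraic if the set it defines in the variables $\xbar$ is. Every
formula in one variable has this property, and if $\theta(\xbar)$ has it, then
so does $\theta(\xbar)\wedge\varphi(\xbar)$ for any $\varphi$. In a boolean
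combination of mutually algebraic formulas or sets, each constituent may use its
own subsequence of the variables. A structure $M$ is mutually algebraic if each
$L(M)$-formula is equivalent to a boolean combination of mutually algebraic
$L(M)$-formulas. A theory is mutually algebraic if all of its models are.

\begin{Theorem}[{\cite[Proposition~2.7]{L2}}]\label{closure}
Let $M$ be a structure in any language $L$. If each atomic formula is equivalent
in $M$ to a boolean combination of mutually algebraic $L(M)$-formulas, then $M$
is mutually algebraic.
\end{Theorem}

We will use the following standard consequence of compactness. Let $\Phi$ be a
set of $L(M)$-formulas and let $N\succeq M$ be
$(|M|+|L|+\aleph_0)^+$-saturated. If tuples from $N$ that agree on $\Phi$ always
agree on the $L(M)$-formula $\varphi$, then $\varphi$ is equivalent to a boolean
combination of members of $\Phi$.

\medskip\noindent
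\textbf{Until Section~\ref{general}, the language $L$ is finite relational
(constants are allowed), and all types are quantifier-free.}
\medskip

Fix a tuple $\zbar$ of distinct variables, long enough that no atomic formula
has more variables. The letters $\xbar,\ubar,\vbar$ stand for non-empty
subsequences of $\zbar$, and $S_{\xbar}(B)$ is the space of complete
quantifier-free types in $\xbar$ over $B$. When we say that $p\in S_{\xbar}(B)$
contains a mutually algebraic formula, we mean one that is mutually algebraic in
the whole of $\xbar$. An \emph{array} is a family of pairwise disjoint tuples. A
formula or type \emph{supports an $m$-array} if it has an array of $m$
realizations, and likewise for infinite arrays.

\begin{Definition}[\cite{LT}]
$M$ has \emph{uniformly bounded arrays} if there are integers $m,K>0$ such that,
for all $\xbar\subseteq\zbar$ and all finite $D\subseteq M$, at most $K$ types
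in $S_{\xbar}(D)$ support an $m$-array in $M$.
\end{Definition}

For fixed $m$, $K$ and $|D|$ the bound is a first-order sentence, so this is a
property of the complete theory of $M$.

\begin{Lemma}\label{avoid}
If $M\preceq N$ and $\cbar$ is a finite tuple from $N\setminus M$, then each
formula in $\tp(\cbar/M)$ supports an infinite array inside $M$.
\end{Lemma}

\begin{proof}
For any finite $F\subseteq M$, the formula has a solution disjoint from $F$ in
$N$, and hence in $M$. So the members of the array can be chosen one at a time.
\end{proof}

\section{Supportive types and sunflowers}

In this section we work in an $\aleph_1$-saturated model $\M$ of a complete
$L$-theory $T$, and $M$ denotes a countable elementary submodel of $\M$.

Call a formula \emph{large} if it supports an $m$-array for every $m$, and call a
type \emph{supportive} if all of its formulas are large. By saturation, a type
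over a countable set is supportive if and only if it supports an infinite array.
The realizations of a supportive type over $M$ are disjoint from $M$, since
$x=a$ is not large. Let $\Supp_{\xbar}(\M)$ be the set of supportive types in
$S_{\xbar}(\M)$. If a disjunction of two formulas is large then so is one of
them, so the formulas that are not large form an ideal. Consequently, \emph{any
set of quantifier-free formulas in $\xbar$ whose finite conjunctions are large
extends to a member of $\Supp_{\xbar}(\M)$.}

\begin{Definition}
We say that $M$ \emph{separates} $\ubar$ if distinct members of
$\Supp_{\ubar}(\M)$ have distinct restrictions to $M$.

For $\ubar\subsetneq\xbar$, a \emph{$\ubar$-sunflower} of $p\in S_{\xbar}(M)$ is
a sequence $(\cbar_i:i<\omega)$ of realizations of $p$ whose $\ubar$-parts form
an array and whose remaining coordinates do not depend on $i$.
\end{Definition}

If $\Supp_{\ubar}(\M)$ is finite, then every $M$ containing a suitable finite
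set separates $\ubar$. If $\abar\bbar$ is a term of a $\ubar$-sunflower, with
$\abar$ its $\ubar$-part, then $\tp(\abar/M\bbar)$ is supportive.

\begin{Lemma}\label{sunflower}
If $p\in S_{\xbar}(M)$ contains no mutually algebraic formula, then $p$ has a
$\ubar$-sunflower for some $\ubar\subsetneq\xbar$.
\end{Lemma}

\begin{proof}
Suppose that for each $x\in\xbar$ some $\theta_x\in p$ had a uniformly bounded
number of solutions with any prescribed value of $x$. Then
$\bigwedge_x\theta_x$ would be mutually algebraic. So for some $x$ there is no
such formula in $p$, and by saturation $p$ has an infinite sequence of distinct
realizations with the same $x$-coordinate. Pass to a subsequence on which each
coordinate is constant or injective, and let $\ubar$ consist of the injective
coordinates. Then $\ubar$ is non-empty and omits $x$. Each element of $\M$
occurs in only finitely many of the $\ubar$-parts, so along a further
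subsequence these are pairwise disjoint.
\end{proof}

\begin{Lemma}\label{unique}
Suppose that $M$ separates $\ubar$, that
$\tp(\abar/M)=\tp(\abar'/M)\in S_{\ubar}(M)$, and that
$\tp(\bbar/M)=\tp(\bbar'/M)$. If $\tp(\abar/M\bbar)$ and $\tp(\abar'/M\bbar')$
are supportive, then $\tp(\abar\bbar/M)=\tp(\abar'\bbar'/M)$.
\end{Lemma}

\begin{proof}
The type $r=\tp(\abar/M)$ has a unique extension $\rr\in\Supp_{\ubar}(\M)$,
which therefore contains both $\tp(\abar/M\bbar)$ and $\tp(\abar'/M\bbar')$.
Given a quantifier-free $L(M)$-formula $\varphi(\ubar,\ybar)$, let $\psi(\ubar)$
be $\varphi(\ubar,\bbar)\leftrightarrow\varphi(\ubar,\bbar')$. Every tuple from
$M$ satisfies $\psi$, so by Lemma~\ref{avoid}, $\theta\wedge\psi$ is large for
each $\theta\in r$. Thus $r\cup\{\psi\}$ extends to a member of
$\Supp_{\ubar}(\M)$, which must be $\rr$. As $\psi\in\rr$, we conclude that
$\varphi(\abar,\bbar)$ holds if and only if $\varphi(\abar',\bbar')$ does.
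\end{proof}

\begin{Proposition}\label{key}
Suppose that $M$ separates every $\ubar\subsetneq\xbar$. If
$p,q\in S_{\xbar}(M)$ contain no mutually algebraic formula and have the same
restriction to every $\ubar\subsetneq\xbar$, then $p=q$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{sunflower}, $p$ has a $\ubar$-sunflower and $q$ has a
$\vbar$-sunflower, for some $\ubar,\vbar\subsetneq\xbar$. It is enough to find a
$\vbar$-sunflower of $p$, since Lemma~\ref{unique}, applied to $\vbar$, then
gives $p=q$.

We write tuples with their $\ubar$-part first. Choose $\abar\bbar$ realizing $p$
with $\tp(\abar/M\bbar)$ supportive, and let $(\abar_i\bbar_i:i<\omega)$ be the
$\vbar$-sunflower of $q$. By hypothesis, $\tp(\abar_i/M)=\tp(\abar/M)$ and
$\tp(\bbar_i/M)=\tp(\bbar/M)$ for all $i$. In particular, each $\abar_i$ is
disjoint from $M$.

Take a countable $N\preceq\M$ containing $M$ and all the $\bbar_i$. By
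Lemma~\ref{avoid}, each formula in the type of the sequence
$(\abar_i:i<\omega)$ over $M$ has a solution avoiding any given finite subset of
$N$. So by saturation this type has a realization $(\abar'_i:i<\omega)$ disjoint
from $N$. By Lemma~\ref{avoid} applied to $N$, each $\tp(\abar'_i/M\bbar_i)$ is
supportive. Hence each $\abar'_i\bbar_i$ realizes $p$, by Lemma~\ref{unique}.
Finally, the entries of the $\abar'_i$ satisfy the same equalities as those of
the $\abar_i$, and no $\abar'_i$ meets any $\bbar_j$. Therefore
$(\abar'_i\bbar_i:i<\omega)$ is again a $\vbar$-sunflower.
\end{proof}

\section{Characterizing mutual algebraicity}

We begin with the count that gives uniformly bounded arrays. The mutually
algebraic sets in its hypothesis need not be definable.

\begin{Lemma}\label{count}
If each atomic formula defines a boolean combination of mutually algebraic sets
in the $L$-structure $M$, then $M$ has uniformly bounded arrays.
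\end{Lemma}

\begin{proof}
Fix $\xbar$. Up to renaming $\ybar$, there are finitely many atomic formulas
$\rho(\xbar,\ybar)$, and a type in $S_{\xbar}(D)$ is determined by the instances
$\rho(\xbar,\dbar)$, with $\dbar$ from $D$, that it contains. Write each $\rho$
as a boolean combination of mutually algebraic relations
$\alpha(\xbar',\ybar')$, where $\xbar'\subseteq\xbar$, $\ybar'\subseteq\ybar$,
and one of $\xbar',\ybar'$ may be empty. Say that $s$ such relations occur in
all, with a common bound $k$. Call $\alpha$ \emph{mixed} if neither $\xbar'$ nor
$\ybar'$ is empty. The \emph{color} of an $\xbar$-tuple is the set of those
$\alpha$ with $\ybar'$ empty that it satisfies. There are at most $2^s$ colors.

Suppose that $p\in S_{\xbar}(D)$ supports an $m$-array, where $m\ge2^s(sk+1)$.
Then $p$ has an array of $sk+1$ realizations of a single color $\chi$. Given
$\rho$ and $\dbar$, each mixed $\alpha$ holds at $(\abar,\dbar)$ for at most $k$
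members $\abar$ of this array. So for some member $\abar$ all the mixed
relations fail, and then the truth value of $\rho(\abar,\dbar)$ is determined by
$\chi$ and $\dbar$. Thus $\chi$ determines $p$, and at most $2^s$ types in
$S_{\xbar}(D)$ support an $m$-array. Since $s$ and $k$ do not depend on $D$ and
there are finitely many $\xbar$, the Lemma follows.
\end{proof}

Conditions (1)--(6) below are those of \cite[Theorem~6.1]{LT}. That (6) implies
(7) was first shown in \cite[Proposition~4.1]{L1}; here it is a by-product.

\begin{Theorem}\label{main}
For a complete theory $T$ in a finite relational language and an
$\aleph_1$-saturated $\M\models T$, the following conditions are equivalent. In
{\rm(2)--(5)}, $\xbar$ ranges over all non-empty subsequences of $\zbar$.
\begin{enumerate}
\item $T$ has uniformly bounded arrays.
\item Each $\Supp_{\xbar}(\M)$ is finite.
\item Each member of $\Supp_{\xbar}(\M)$ is \emph{array isolated}, that is, it
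contains a formula that lies in no other member.
\item For all models $M\preceq N$ of $T$, the tuples from $N\setminus M$ realize
only finitely many types in $S_{\xbar}(M)$.
\item For each $M\models T$, only finitely many types in $S_{\xbar}(M)$ contain
a mutually algebraic formula and support an infinite array in an elementary
extension of $M$.
\item $T$ is mutually algebraic.
\item In each $M\models T$, every atomic formula is equivalent to a boolean
combination of quantifier-free mutually algebraic $L(M)$-formulas.
\end{enumerate}
\end{Theorem}

\begin{proof}
The set $\Supp_{\xbar}(\M)$ is closed in $S_{\xbar}(\M)$, and a compact
Hausdorff space is finite exactly when all of its points are isolated. This
gives $(2)\Leftrightarrow(3)$. The other conditions form a cycle.

\medskip
$(1)\Rightarrow(4)$: Let $m,K$ witness (1). If $K+1$ types in $S_{\xbar}(M)$
were realized in $N\setminus M$, they would have distinct restrictions to some
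finite $D\subseteq M$. Each restriction is equivalent to a single formula, so it
would support an $m$-array in $M$ by Lemma~\ref{avoid}. This contradicts the
choice of $K$.

\medskip
$(4)\Rightarrow(5)$: A sufficiently saturated $N\succeq M$ realizes every type
in $S_{\xbar}(M)$, and those that support an infinite array are realized in
$N\setminus M$.

\medskip
$(5)\Rightarrow(2)$: Otherwise, take a shortest $\xbar$ with $\Supp_{\xbar}(\M)$
infinite. Choose a countable $M\preceq\M$ that separates every
$\ubar\subsetneq\xbar$ and to which the members of $\Supp_{\xbar}(\M)$ have
infinitely many distinct restrictions. By (5), infinitely many of these types
over $M$ contain no mutually algebraic formula. Their restrictions to any
$\ubar\subsetneq\xbar$ are supportive, so they extend to members of the finite
set $\Supp_{\ubar}(\M)$. Hence two of them agree on every
$\ubar\subsetneq\xbar$, contrary to Proposition~\ref{key}.

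\medskip
$(2)\Rightarrow(7)$: Choose a countable $M\preceq\M$ that separates every
$\ubar\subseteq\zbar$. Let $\Phi_{\xbar}$ be the set of quantifier-free mutually
algebraic $L(M)$-formulas $\alpha(\ubar)$ with $\ubar\subseteq\xbar$. We show by
induction on the length of $\xbar$ that if $p,q\in S_{\xbar}(M)$ agree on
$\Phi_{\xbar}$, then $p=q$. Suppose that one of them, say $p$, contains a
mutually algebraic $\theta(\xbar)$. Then $\theta\wedge\varphi\in\Phi_{\xbar}$
for every $\varphi\in p$, so $p\subseteq q$ and hence $p=q$. If neither contains
such a formula, then $p=q$ by Proposition~\ref{key}, since by induction they
agree on every $\ubar\subsetneq\xbar$.

By compactness, each atomic formula $\rho(\xbar)$ is equivalent in $M$ to a
boolean combination of members of $\Phi_{\xbar}$. This equivalence, along with
the bounds witnessing mutual algebraicity, is a first-order statement about the
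finitely many parameters involved. As $T$ is complete, such parameters exist in
every model of $T$.

\medskip
Finally, $(7)\Rightarrow(6)$ is Theorem~\ref{closure}, and $(6)\Rightarrow(1)$
is Lemma~\ref{count}.
\end{proof}

\section{Arbitrary languages and incomplete theories}\label{general}

We now drop the assumptions on $L$ and recover the results of
\cite[Section~7]{LT}. For an $L$-structure $M$ and an atomic formula $R$, let
$M_R$ be the structure with the same universe whose only relation besides
equality is the set defined by $R$. We say that $R$ has \emph{uniformly bounded
arrays in $M$} if $M_R$ has uniformly bounded arrays.

\begin{Theorem}\label{local}
For a structure $M$ in any language, the following are equivalent.
\begin{enumerate}
\item $M$ is mutually algebraic.
\item Each atomic formula has uniformly bounded arrays in $M$.
\item $M_R$ is mutually algebraic for each atomic formula $R$.
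\end{enumerate}
\end{Theorem}

\begin{proof}
Every set definable in $M_R$ is definable in $M$. So $(1)\Rightarrow(2)$ follows
from Lemma~\ref{count} applied to $M_R$, and $(3)\Rightarrow(1)$ follows from
Theorem~\ref{closure}. For $(2)\Rightarrow(3)$, apply Theorem~\ref{main} to the
theory of $M_R$.
\end{proof}

\begin{Corollary}
The following hold in any language.
\begin{enumerate}
\item Mutual algebraicity of structures is preserved under reducts.
\item In a mutually algebraic structure $M$, each atomic $R$ is equivalent to a
boolean combination of mutually algebraic formulas that are quantifier-free in
$M_R$, with parameters.
\item A theory is mutually algebraic if and only if each atomic formula has
uniformly bounded arrays in each of its models. For a complete theory it is
enough to check one model.
\end{enumerate}
\end{Corollary}

\begin{proof}
Condition (2) of Theorem~\ref{local} passes to reducts and to elementarily
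equivalent structures, which gives (1) and (3). For (2), apply
Theorem~\ref{main}(7) to the theory of $M_R$.
\end{proof}

\appendix
\section{Closure under quantifiers}

The proof of Theorem~\ref{closure} in \cite{L2} is syntactic. The back-and-forth
argument below is modeled on the component maps of
\cite[Proposition~4.4]{L2}. Types in this Appendix are complete first-order
types.

\begin{proof}[Proof of Theorem~\ref{closure}]
Work in an $(|M|+|L|+\aleph_0)^+$-saturated $N\succeq M$, and put $a\sim b$ if
$\acl(Ma)=\acl(Mb)$. This equivalence relation, of which $M$ is one class,
divides each tuple into \emph{blocks}. A tuple that satisfies a mutually
algebraic $L(M)$-formula is a single block. Conversely, let $\cbar$ be a single
block. For $i\ne j$, choose $\theta_{ij}(x_i,x_j)\in\tp(\cbar/M)$ with uniformly
boundedly many solutions $x_j$ for each value of $x_i$. The conjunction of the
$\theta_{ij}$ is mutually algebraic, and remains so when any other member of
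$\tp(\cbar/M)$ is conjoined.

Write $\cbar\approx\cbar'$ if these tuples have the same length and their
corresponding subtuples satisfy the same mutually algebraic $L(M)$-formulas. By
the previous paragraph, this holds exactly when their blocks occupy the same
positions and corresponding blocks have the same type over $M$.

Given $\cbar\approx\cbar'$ and $d\in N$, we find $d'$ with
$\cbar d\approx\cbar'd'$. If $d\in M$, take $d'=d$. If $d\notin M$ and $d$ is
equivalent to the entries of a block $\ebar$ of $\cbar$, take $d'$ with
$\tp(\ebar'd'/M)=\tp(\ebar d/M)$, where $\ebar'$ is the corresponding block of
$\cbar'$. Otherwise, take $d'\notin\acl(M\cbar')$ realizing the non-algebraic
type $\tp(d/M)$.

By hypothesis, $\approx$ preserves atomic formulas. By induction on formulas it
therefore preserves all $L$-formulas, and by the case $d\in M$ it preserves all
$L(M)$-formulas. The Theorem follows by compactness.
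\end{proof}

\end{document}
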